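\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf F}
\newcommand{\Fb}{\overline{\mathbf F}_q}
\newcommand{\CC}{\mathbf C_\infty}
\newcommand{\PP}{\mathbf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
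\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Unramified Coverings of Drinfeld Modular Curves and the Shimura Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fn\subset\FF_q[T]$ be a nonzero ideal. We prove that a torsion point of $J_0(\fn)(\Fb(T))$ lies in the Shimura subgroup if and only if it reduces to the identity component at infinity. Hence, away from $q-1$, the Shimura subgroup is the maximal \'etale $\mu$-type subgroup of $J_0(\fn)$. We also prove that a smooth projective surface over $\Fb$ with generic fiber $X_0(\fn)$ is simply connected.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a modular curve has two finite subgroups of geometric origin. One is generated by the cusps. The other is the Shimura subgroup, the kernel of $J_0(N)\to J_1(N)$. The Shimura subgroup is of $\mu$-type, meaning that its Cartier dual is constant. Ogg conjectured that for prime $N$ it is the largest $\mu$-type subgroup of $J_0(N)$ \cite{Ogg75}, and Mazur proved this \cite{Maz77}. Vatsal later treated composite levels, using a theorem of Ihara together with results on CM points and special values of $L$-functions.

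\begin{theorem}[Vatsal \cite{Vat05}]\label{thm:vatsal}
Let $\ell$ be an odd prime with $\ell^2\nmid N$. Every $\mu$-type subgroup of $J_0(N)$ of $\ell$-power order is contained in the Shimura subgroup.
\end{theorem}

The same question arises over function fields. Let $q$ be a power of a prime $p$, put $A=\FF_q[T]$ and $F=\FF_q(T)$, and let $\fn\subset A$ be a nonzero ideal. Write $J_0(\fn)$ and $J_1(\fn)$ for the Jacobians of the Drinfeld modular curves $X_0(\fn)$ and $X_1(\fn)$ over $F$. Let $\sigma$ be the automorphism of $\Fb(T)$ that fixes $T$ and raises constants to the $q$-th power. The Shimura subgroup and the maximal \'etale $\mu$-type subgroup, regarded as groups of geometric points, are
\begin{align*}
\cS(\fn)&:=\ker\bigl(J_0(\fn)(\overline F)\to J_1(\fn)(\overline F)\bigr),\\
\cM(\fn)&:=\{P\in J_0(\fn)(\Fb(T))_{\mathrm{tors}}\mid \sigma P=qP\}.
\end{align*}
P\'al compared them at prime level, after proving that the Hecke algebra is Gorenstein at the Eisenstein primes.

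\begin{theorem}[P\'al \cite{Pal05}]\label{thm:pal}
If $\fn$ is prime, then $\cM(\fn)=\cS(\fn)$.
\end{theorem}

Papikian and Wei determined $\cS(\fn)$ for square-free $\fn$ and found that Theorem~\ref{thm:pal} does not extend verbatim.

\begin{theorem}[Papikian--Wei {\cite[\S8]{PW15}}]\label{thm:pw}
There are square-free levels $\fn$ with $\cM(\fn)\ne\cS(\fn)$.
\end{theorem}

To our knowledge, no counterpart of Theorem~\ref{thm:vatsal} has been proved for general composite $\fn$; see the survey \cite{AHP24} for the status of Ogg's conjectures over function fields. We prove one for every $q$ and every $\fn$. Let $\Phi_\infty$ be the component group of the N\'eron model of $J_0(\fn)$ at $\infty$, and let $\spe\colon J_0(\fn)(\Fb(T))\to\Phi_\infty$ be the specialization map.

\begin{theorem}[Theorems~\ref{thm:kernel} and \ref{thm:mu}]\label{thm:main}
For every $q$ and every nonzero ideal $\fn\subset A$, we have the following.
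\begin{enumerate}[label=(\arabic*)]
\item The sequence $0\to\cS(\fn)\to J_0(\fn)(\Fb(T))_{\mathrm{tors}}\xrightarrow{\spe}\Phi_\infty$ is exact.
\item One has $(q-1)\cM(\fn)\subset\cS(\fn)\subset\cM(\fn)$. In particular, $\cM(\fn)=\cS(\fn)$ when $q=2$.
\item For every prime $\ell\nmid q-1$, one has $\cM(\fn)[\ell^\infty]=\cS(\fn)[\ell^\infty]$ and
\[
J_0(\fn)(\Fb(T))[\ell^\infty]=J_0(\fn)(F)[\ell^\infty]\oplus\cS(\fn)[\ell^\infty].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:pw}, the factor $q-1$ cannot be dropped. Assertion (1) embeds $\cM(\fn)/\cS(\fn)$ in $\Phi_\infty[q-1]$, but we do not compute this quotient. Thus, at prime level, Theorem~\ref{thm:pal} remains more precise at the primes dividing $q-1$.
\end{remark}

Theorem~\ref{thm:main} concerns cyclic unramified coverings of degree prime to $p$. Our argument allows an arbitrary monodromy group, and so it also determines the fundamental group of the Drinfeld modular surface.

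\begin{theorem}[Theorem~\ref{thm:pi1}]\label{thm:main-pi1}
Every smooth projective surface over $\Fb$ whose function field is that of $X_0(\fn)_{\Fb(T)}$ has trivial \'etale fundamental group.
\end{theorem}

Both theorems rest on one estimate. The coverings that occur split over the Drinfeld half plane, and their functions have integral expansions at a cusp. We call such coverings \emph{admissible}. For a prime $\fq\nmid\fm$, the reduction of $X_0(\fm\fq)$ at $\fq$ has a component that is the graph of Frobenius. A connected admissible covering is \emph{$\fq$-special} if it remains \'etale at $\fq$ and has a section over this component. Precise definitions are given in Definitions~\ref{def:admissible} and \ref{def:special}.

\begin{theorem}[Theorem~\ref{thm:bound}]\label{intro:bound}
For each prime $\fq$ there is a constant $C$ such that, for every $\fm$ prime to $\fq$, every $\fq$-special covering of $X_0(\fm\fq)$ has degree at most $C(1+\deg\fm)$.
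\end{theorem}

For the proof, we form a determinant of leading coefficients at the cusp. The section forces it to be highly divisible at $\fq$, while its degree is controlled at $\infty$. If $Y$ is admissible, the congruence relation makes a component of the scheme of isomorphisms between the two pullbacks of $Y$ to level $\fn\fq$ into a $\fq$-special covering. If this component were not modular, its Hecke translates would give $\fq$-special coverings of exponentially growing degree, contrary to Theorem~\ref{intro:bound}.

Several ingredients have precedents. Theorem~\ref{intro:bound} is a weak Lefschetz theorem of the kind developed by Nori \cite{Nor83}, Ihara \cite{Iha94}, Bost \cite{Bos99} and Bost--Charles \cite{BC22}. The device of playing a logarithmic degree bound against Hecke translates is due to Calegari, Dimitrov and Tang \cite{CDT25}; see \cite{RT26} for a recent use of unbounded denominators in the study of rational torsion of classical modular Jacobians. The amalgam argument in Lemma~\ref{lem:serre} goes back to Ihara \cite{Iha75} and Serre \cite{Tho89}. Sakamoto \cite[\S3]{Sak26} bounds the finite zeros of a leading coefficient at the cusp by its size at $\infty$, for the map to the Eisenstein quotient. We use this comparison in Section~\ref{sec:bound}, with the whole half plane in place of a disk around the cusp.

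\subsection*{Notation}
Let $\CC$ be the completed algebraic closure of $F_\infty=\FF_q((1/T))$, with $|T|=q$, and regard $\Fb$ as a subfield of $\CC$. Nonzero ideals of $A$ are identified with their monic generators. The letter $\FF$ denotes a finite extension of $\FF_q$, and we put $R:=\FF[T]$, $K:=\FF(T)$ and $G_K:=\operatorname{Gal}(K^{\mathrm{sep}}/K)$.

Let $\Gamma_0(\fm)\subset\GL_2(A)$ consist of the matrices that are upper triangular modulo $\fm$. Its index is denoted by $N(\fm)$, so that $N(\fm)\le|\fm|^2$. The upper left entry gives a surjection $\Gamma_0(\fm)\to(A/\fm)^\times$ with kernel $\Gamma_1(\fm)$. We put $\Gamma(\fm):=\ker(\SL_2(A)\to\SL_2(A/\fm))$.

A \emph{covering} is a finite \'etale morphism, not necessarily connected. It is \emph{split} if it is a disjoint union of copies of the base.

\section{Drinfeld modular curves}

\subsection{Preliminaries}
References for this subsection are \cite{Gek86} and \cite[\S\S4--6]{Gek88}. We view $\Omega=\PP^1\setminus\PP^1(F_\infty)$ as a Berkovich space over $\CC$. For $z\in\Omega(\CC)$, put $|z|_i:=\inf_{a\in F_\infty}|z-a|$. The quotients $\Gamma_0(\fm)\backslash\Omega$ and $\Gamma_1(\fm)\backslash\Omega$ are the complements of the cusps in $X_0(\fm)_{\CC}^{\mathrm{an}}$ and $X_1(\fm)_{\CC}^{\mathrm{an}}$.

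Let $\rho$ be the Carlitz module and $\widetilde\pi$ a Carlitz period, so that $|\widetilde\pi|^{q-1}=q^q$. With $e_A$ the exponential of the lattice $A$, set $t(z):=(\widetilde\pi e_A(z))^{-1}$ and $x:=t^{q-1}$. The function $t$ identifies $A\backslash\{|z|_i\ge1\}$ with the punctured disk $0<|t|\le|\widetilde\pi|^{-1}$, and $|z|_i=1$ corresponds to $|t|=|\widetilde\pi|^{-1}$.

Write $T+g(z)\tau+\Delta(z)\tau^2$ for the Drinfeld module with lattice $\widetilde\pi(Az+A)$. Then
\[
g\in1+xA[[x]],\qquad \Delta\in-x+x^2A[[x]].
\]
Put $j:=g^{q+1}/\Delta$ and $j_\fa(z):=j(\fa z)$. The function field of $X_0(\fm)$ is $F(j,j_\fm)$, and $x$ is a formal parameter at the $F$-rational cusp $c_\infty$. Let $c_0$ be the image of $c_\infty$ under the Atkin--Lehner involution. Put
\[
\sL:=\operatorname{Frac}(R[[x]])\subset K((x)).
\]
Expansion at $c_\infty$ defines a point $\eta\in X_0(\fm)_K(\sL)$, which we denote by the same letter at every level.

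Let $\fr$ be a prime. Since $t(\fr z)=1/\rho_\fr(1/t)$, one has
\begin{equation}\label{eq:x}
x(\fr z)\in x^{|\fr|}(1+xA[[x]]),\qquad x(\fr z)\equiv x^{|\fr|}\pmod\fr.
\end{equation}
Substituting $x(\fr z)$ for $x$ defines an endomorphism $V_\fr$ of $R[[x]]$ and of $\sL$. The degeneracy maps $\alpha_\fr,\beta_\fr\colon X_0(\fm\fr)\to X_0(\fm)$ are induced by $z\mapsto z$ and $z\mapsto\fr z$. They satisfy
\begin{equation}\label{eq:eta}
\alpha_\fr\circ\eta=\eta,\qquad \beta_\fr\circ\eta=\eta\circ\Spec(V_\fr).
\end{equation}

Finally, let $\kappa\colon G_K\to(A/\fm)^\times$ give the action on $\rho[\fm]$. If $\fr^a$ exactly divides $\fm$, then $\kappa$ maps an inertia group above $\fr$ onto the factor $(A/\fr^a)^\times$ \cite{Hay74}. In particular, $\kappa$ is surjective.

\subsection{Integral models}
Let $\cX_0(\fm)$ be the normalization of the $j$-line $\PP^1_A$ in $F(X_0(\fm))$.

\begin{lemma}\label{lem:models}
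Let $\fr$ be a prime.
\begin{enumerate}[label=(\arabic*)]
\item Over $A[1/\fm]$, the scheme $\cX_0(\fm)$ is smooth with geometrically connected fibers.
\item There is a symmetric polynomial $\Phi_\fr\in A[X,Y]$, monic of degree $|\fr|+1$ in each variable, such that $\Phi_\fr(j,j_\fr)=0$ and
\[
\Phi_\fr(X,Y)\equiv(Y-X^{|\fr|})(Y^{|\fr|}-X)\pmod\fr.
\]
\item The maps $\alpha_\fr$ and $\beta_\fr$ extend to morphisms $\cX_0(\fm\fr)\to\cX_0(\fm)$. On $\cX_0(\fm\fr)$, the function $j_\fr$ is regular where $j\ne\infty$, and $1/j_\fr$ is regular where $j=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), see \cite[\S\S5, 9]{Dri74} and \cite[Theorem~4.2]{PW15}. For (2), see \cite{Bae92}.

We prove (3). By (2), $j_\fr$ is integral over $A[j]$, so it is regular where $j\ne\infty$. On a prime divisor along which $j_\fr$ vanishes, $j$ is a root of the monic polynomial $\Phi_\fr(X,0)\in A[X]$. Such a divisor does not meet the locus $j=\infty$, so $1/j_\fr$ is regular along that locus by normality. Thus $j$ and $j_\fr$ both define morphisms $\cX_0(\fm\fr)\to\PP^1_A$. Since the source is normal, they lift to morphisms extending $\alpha_\fr$ and $\beta_\fr$.
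\end{proof}

\subsection{The Shimura subgroup}
Let $\mathcal J^0$ be the identity component of the N\'eron model of $J_0(\fn)$ at $\infty$.

\begin{lemma}\label{lem:shimura}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The automorphism $\sigma$ acts trivially on $\Phi_\infty$, and $\mathcal J^0(\FF[[1/T]])$ has no $p$-torsion.
\item One has $\cS(\fn)\subset\cM(\fn)$ and $\spe(\cS(\fn))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $F_\infty$, the Jacobian $J_0(\fn)$ is the quotient of a split torus by a lattice \cite[\S7]{GR96}. Hence $\Phi_\infty$ is constant, and $\mathcal J^0(\FF[[1/T]])$ is a product of copies of $\FF[[1/T]]^\times$. This gives (1).

The map $X_1(\fn)\to X_0(\fn)$ is Galois over $F$, with abelian group $G$. If the class of a divisor lies in $\cS(\fn)$, its pullback is the divisor of a function on which $G$ acts through a character. This defines a Galois-equivariant injection $\cS(\fn)\hookrightarrow\operatorname{Hom}(G,\Fb^\times)$, whence $\cS(\fn)\subset\cM(\fn)$. By \cite[Theorem~8.2 and its proof]{PW15}, the group $\cS(\fn)$ is the image of a finite subgroup of the uniformizing torus. It therefore specializes to the identity component.
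\end{proof}

\section{Admissible coverings}

\subsection{Coverings that split over \texorpdfstring{$\Omega$}{Omega}}

\begin{definition}\label{def:admissible}
A covering $Y\to X_0(\fm)_K$ is \emph{admissible} if its pullbacks along $\Omega\to X_0(\fm)_{\CC}^{\mathrm{an}}$ and along $\eta\colon\Spec\sL\to X_0(\fm)_K$ are both split.
\end{definition}

Admissibility is inherited by connected components, fiber products and schemes of isomorphisms. It is preserved by enlarging $\FF$ and, by \eqref{eq:eta}, by pulling back along the degeneracy maps. An admissible covering splits over $K((x))$, hence over $K[[x]]$, so its fiber over $c_\infty$ is split. In particular, a connected admissible covering is geometrically connected.

\begin{lemma}\label{lem:omega}
Let $Y$ be a covering of $X_0(\fm)_{\CC}$ that extends to a covering of some proper model $\cX'$ of $X_0(\fm)_{\CC}$ over the valuation ring of $\CC$. Then $Y$ splits over $\Omega$.
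\end{lemma}
\begin{proof}
Let $y\in\Omega$. By properness, the $\mathscr H(y)$-point of $\cX'$ given by $y$ extends to the valuation ring of $\mathscr H(y)$. Since $y$ is a point of the Berkovich line, the residue field of this ring is either $\Fb$ or a rational function field $\Fb(u)$. In the second case, the induced map $\Spec\Fb(u)\to\cX'$ extends to $\PP^1_{\Fb}$, which is simply connected. In both cases the covering splits over the residue field. By Hensel's lemma it splits over $\mathscr H(y)$, and hence over an open neighborhood of $y$ \cite[Theorem~3.4.1]{Ber93}. Thus the pullback of $Y$ to $\Omega$ is a topological covering. It is split because $\Omega$ is locally path-connected and simply connected \cite[\S4.2]{Ber90}.
\end{proof}

For an admissible covering $Y$ of $X_0(\fm)_K$, let $\Sigma(Y)$ be the set of lifts $s\colon\Omega\to Y_{\CC}^{\mathrm{an}}$ of the uniformization map. It has $\deg Y$ elements, and $\Gamma_0(\fm)$ acts on it by $\gamma s:=s\circ\gamma^{-1}$. Put $\delta_\fr:=\operatorname{diag}(\fr,1)$. Both $\Sigma(\alpha_\fr^*Y)$ and $\Sigma(\beta_\fr^*Y)$ are identified with $\Sigma(Y)$. An element $\gamma\in\Gamma_0(\fm\fr)$ acts on the first through $\gamma$, and on the second through $\delta_\fr\gamma\delta_\fr^{-1}$.

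\begin{lemma}\label{lem:monodromy}
Let $Y$ be an admissible covering of $X_0(\fm)_K$.
\begin{enumerate}[label=(\arabic*)]
\item The covering $Y$ is connected if and only if $\Gamma_0(\fm)$ acts transitively on $\Sigma(Y)$.
\item The stabilizer in $\Gamma_0(\fm)$ of any point of $\PP^1(F)$ acts trivially on $\Sigma(Y)$. In particular, so do all upper or lower triangular matrices in $\Gamma_0(\fm)$.
\item If $Y$ is connected and $\fr\nmid\fm$, then $\alpha_\fr^*Y$ and $\beta_\fr^*Y$ are connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Away from the cusps, $Y_{\CC}^{\mathrm{an}}$ is $\Gamma_0(\fm)\backslash(\Sigma(Y)\times\Omega)$. This proves (1).

The covering splits over a small disk around each cusp. A sufficiently deep horoball at a point of $\PP^1(F)$ is connected, is preserved by the stabilizer, and maps into such a disk. A lift $s$ sends it into a single sheet. Hence $s\circ\gamma=s$ on the horoball for every $\gamma$ in the stabilizer, and therefore on $\Omega$. This proves (2).

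The triangular matrices in $\Gamma_0(\fm)$ generate its image in $\GL_2(A/\fr)$. By (2), the subgroup of matrices congruent to $1$ modulo $\fr$ therefore acts transitively. This subgroup lies in both $\Gamma_0(\fm\fr)$ and $\delta_\fr\Gamma_0(\fm\fr)\delta_\fr^{-1}$, which proves (3).
\end{proof}

\subsection{Coverings of Shimura type}

\begin{definition}
An admissible covering $Y$ of $X_0(\fm)_K$ is \emph{of Shimura type} if $\Gamma_1(\fm)$ acts trivially on $\Sigma(Y)$.
\end{definition}

The next lemma is a form of the Fricke--Wohlfahrt theorem.

\begin{lemma}\label{lem:level}
If $\Gamma(\fa)$ acts trivially on $\Sigma(Y)$ for some nonzero multiple $\fa$ of $\fm$, then $Y$ is of Shimura type.
\end{lemma}
\begin{proof}
Write $U(b)$ and $L(c)$ for the upper and lower unipotent matrices with off-diagonal entries $b$ and $c$. By Lemma~\ref{lem:monodromy}(2), it suffices to show that the image of $\Gamma_1(\fm)\cap\SL_2(A)$ in $\SL_2(A/\fa)$ is generated by the $U(b)$ with $b\in A$ and the $L(c)$ with $c\in\fm$. We may replace $A/\fa$ by one of its local factors $B$. Put $I:=\fm B$.

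If $I=B$, the elementary matrices generate $\SL_2(B)$. Otherwise, let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(B)$ with $a-1,c\in I$. Then
\[
L(-c/a)\,\gamma\,U(-b/a)=\operatorname{diag}(a,a^{-1}).
\]
The same identity, applied to $U(1)L(a-1)$, shows that this diagonal matrix lies in the group generated by the given elements. Hence so does $\gamma$.
\end{proof}

\begin{lemma}\label{lem:serre}
Let $Y$ be an admissible covering of $X_0(\fm)_K$, and let $\fr\nmid\fm$ be a prime. If $\Sigma(\alpha_\fr^*Y)$ and $\Sigma(\beta_\fr^*Y)$ are isomorphic as $(\Gamma(\fm)\cap\Gamma_0(\fr))$-sets, then $Y$ is of Shimura type.
\end{lemma}
\begin{proof}
Put $\widetilde\Gamma:=\ker(\SL_2(A[1/\fr])\to\SL_2(A/\fm))$. It contains $U(b)$ and $L(b)$ for all $b\in\fm A[1/\fr]$, so it is dense in $\SL_2(F_\fr)$. By \cite[Chapter~II, \S1.4]{Ser80},
\[
\widetilde\Gamma=\Gamma(\fm)*_{\Gamma(\fm)\cap\Gamma_0(\fr)}\delta_\fr^{-1}\Gamma(\fm)\delta_\fr.
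\]
The first factor acts on $\Sigma(\alpha_\fr^*Y)$ and the second on $\Sigma(\beta_\fr^*Y)$. The given isomorphism glues these into an action of $\widetilde\Gamma$ on $\Sigma(Y)$ extending that of $\Gamma(\fm)$. By Serre's theorem \cite[Th\'eor\`eme~2]{Ser70}, every subgroup of finite index in $\SL_2(A[1/\fr])$ contains a principal congruence subgroup. Apply this to the kernel of the action, and use Lemma~\ref{lem:level}.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $Y$ be a connected covering of $X_0(\fm)_K$ of Shimura type, and let $H\subset(A/\fm)^\times$ be the subgroup acting trivially on $\Sigma(Y)$. Then $Y_{\CC}\cong(X_1(\fm)/H)_{\CC}$ over $X_0(\fm)_{\CC}$. An element of $G_K$ acts trivially on the geometric fiber of $Y$ over $c_0$ if and only if its image under $\kappa$ lies in $H$.
\end{lemma}
\begin{proof}
Note that $H$ contains the image of $\FF_q^\times$. Put $G:=(A/\fm)^\times/H$ and $X_H:=X_1(\fm)/H$. Since $\Sigma(Y)$ is a $G$-torsor, $Y$ and $X_H$ are analytically isomorphic away from the cusps. The graph of the isomorphism is a connected component of the fiber product, so it is algebraic. It extends over the cusps, which proves the first claim. It follows that $X_H\to X_0(\fm)$ is \'etale and that $Y$ is the twist of $(X_H)_K$ by a character $\psi\colon G_K\to G$.

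Let $\phi$ be the Tate--Drinfeld module over $K((x))$. By \cite[\S7]{Dri74}, the module $\phi[\fm]$ contains $\rho[\fm]$, and the Galois group acts on $\phi[\fm]/\rho[\fm]\cong A/\fm$ through $\FF_q^\times$. The formal neighborhoods of $c_\infty$ and $c_0$ correspond, respectively, to the pairs
\[
(\phi,\ \rho[\fm])\qquad\text{and}\qquad(\phi/\rho[\fm],\ \phi[\fm]/\rho[\fm]).
\]
The fiber of $X_H$ over such a pair is the set of generators of the cyclic submodule, taken modulo $H$. Hence $G_K$ acts through $\kappa$ on the fiber of $X_H$ over $c_\infty$, and trivially on the fiber over $c_0$. Since the fiber of $Y$ over $c_\infty$ is split, $\psi=\kappa^{-1}$ modulo $H$. The action on the fiber of $Y$ over $c_0$ is through $\psi$.
\end{proof}

\section{An upper bound for the degree of a special covering}\label{sec:bound}

In this section, fix a prime $\fq$, put $Q:=|\fq|$, and take $\FF=\FF_Q$. Choose a linear factor $\varpi\in R$ of $\fq$, and put $\cO:=R_{(\varpi)}$. The ideal $\fm$ is always prime to $\fq$.

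\subsection{The Frobenius component}
The ring $\mathcal V:=R[[x]]_{(\varpi)}$ is a discrete valuation ring with fraction field $\sL$ and residue field $\FF((x))$. Let $v$ be its valuation, with $v(\varpi)=1$. The point $\eta$ extends to a $\mathcal V$-point of the normal scheme $\cX_0(\fm\fq)_\cO$. The reduction of $j$ is transcendental over $\FF$, so the closed point of $\Spec\mathcal V$ maps to the generic point of an irreducible component of the special fiber. We denote this component, with its reduced structure, by $Z_\fm$.

\begin{lemma}\label{lem:component}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The map $j\colon Z_\fm\to\PP^1_\FF$ has degree $N(\fm)$, and $Z_\fm$ is the only component of the special fiber on which $j_\fq=j^Q$.
\item On $Z_\fm$ one has $\beta_\fq=\alpha_\fq\circ\mathrm{Fr}$, where $\mathrm{Fr}$ is the absolute $Q$-power Frobenius of $Z_\fm$.
\item For a prime $\fr\nmid\fm\fq$, both $\alpha_\fr$ and $\beta_\fr$ map $Z_{\fm\fr}$ into $Z_\fm$.
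\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:x}, each $V_\fr$ is a local endomorphism of $\mathcal V$, and $V_\fq$ induces the $Q$-th power map on $\FF((x))$. Hence \eqref{eq:eta} gives (2) and (3) at the generic points, which suffices. In particular, $j_\fq=j^Q$ on $Z_\fm$.

By Lemma~\ref{lem:models}(1), the special fiber of $\cX_0(\fm)_\cO$ is integral, of degree $N(\fm)$ over $\PP^1_\FF$. Let $E$ be the completion of $K(X_0(\fm))$ along it. The field $K(X_0(\fm\fq))$ is generated over $K(X_0(\fm))$ by $j_\fq$, with minimal polynomial $\Phi_\fq(j,Y)$. Thus the components at level $\fm\fq$ correspond to the irreducible factors of this polynomial over $E$. Its reduction has $j^Q$ as a simple root. By Hensel's lemma, exactly one factor has $j^Q$ as a root of its reduction, and this factor is linear. This proves (1).
\end{proof}

\begin{definition}\label{def:special}
A connected admissible covering $W$ of $X_0(\fm\fq)_K$ is \emph{$\fq$-special} if it extends to a covering $\cW\to\cX_0(\fm\fq)_\cO$ that has a section over $Z_\fm$.
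\end{definition}

Let $W$ be $\fq$-special, and let $Z'\subset\cW$ be the image of such a section. The pullback of $\cW$ to $\mathcal V$ is split, because its generic fiber is. The $\FF((x))$-point given by the section therefore lifts to $\mathcal V$. We obtain an embedding
\[
K(W)\hookrightarrow\sL
\]
extending $\eta$, under which $v$ restricts to the valuation along $Z'$. This embedding is the expansion at a $K$-point $c\in W$ above $c_\infty$. The analytic sheet through $c$ determines an element of $\Sigma(W)$. By means of it, we regard the elements of $K(W)$ as meromorphic functions on $\Omega$ with these $x$-expansions. They are $A$-periodic by Lemma~\ref{lem:monodromy}(2).

\begin{lemma}\label{lem:poles}
Let $w\ge0$ be an integer and let $f\in K(W)^\times$. Assume that $f$ is integral over $\cO[j]$ and that $j^{-w}f$ is integral over $\cO[1/j]$. Put $s:=v(f)$. Then the reduction of $f/\varpi^s$, as a function on the normalization of $Z'$, has polar divisor at most $j^*E_{w,s}$, where
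\[
E_{w,s}:=(w+s)[\infty]+s\operatorname{div}_0(j^{Q^2}-j)
\]
is a divisor on $\PP^1_\FF$ of degree $w+(Q^2+1)s$.
\end{lemma}
\begin{proof}
Let $P\in Z'$ be a closed point, and let $Z''\ne Z'$ be a component of the special fiber of $\cW$ through $P$. Since $\cW\to\cX_0(\fm\fq)_\cO$ is finite \'etale, $Z'$ is open and closed in the inverse image of $Z_\fm$. Hence $Z''$ does not lie over $Z_\fm$. By Lemma~\ref{lem:component}(1), the function $j_\fq-j^Q$ is a unit at the generic point of $Z''$. By Lemma~\ref{lem:models}(2), the function $j-j_\fq^Q$ is divisible by $\varpi$ there. The same holds for $j^{-1}-j_\fq^{-Q}$, since $j$ and $j_\fq$ are units at that generic point.

Put $h:=f/\varpi^s$, and consider
\[
(j-j_\fq^Q)^s\,h\quad\text{if }j(P)\ne\infty,\qquad
(j^{-1}-j_\fq^{-Q})^s\,j^{-w}h\quad\text{if }j(P)=\infty.
\]
By Lemma~\ref{lem:models}(3) and the assumptions on $f$, this function has no horizontal pole through $P$. It has no pole along $Z'$, and none along any $Z''$ by the preceding paragraph. As $\cW$ is normal, it is regular at $P$. Restricting to $Z'$, where $j_\fq^Q=j^{Q^2}$, gives the claim.
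\end{proof}

\subsection{Leading coefficients at the infinite place}

\begin{lemma}\label{lem:leading}
Let $r\ge0$ be an integer.
\begin{enumerate}[label=(\arabic*)]
\item If $|z|_i=q^{-r}$, then $\max\{|g(z)|^{q+1},|\Delta(z)|\}\le q^{r(q^2-1)}$.
\item Let $h$ be an $A$-periodic holomorphic function on $\Omega$ with expansion $ax^n+O(x^{n+1})$. Then
\[
|a|\le q^{\,nq^{1-r}}\sup_{|z|_i=q^{-r}}|h(z)|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $|z|_i=q^{-r}$, every nonzero element of $\widetilde\pi(Az+A)$ has absolute value at least $|\widetilde\pi|q^{-r}$. The product expansion of the exponential $\sum_i a_iu^{q^i}$ of this lattice gives
\[
|a_1|\le q^{r(q-1)-q},\qquad |a_2|\le q^{r(q^2-1)-q(q+1)}.
\]
Now (1) follows from $g=(T^q-T)a_1$ and $\Delta=(T^{q^2}-T)a_2-ga_1^q$.

For (2), consider the $A$-periodic holomorphic function
\[
\widetilde h(z):=\prod_{b\in A/(T^r)}h\Bigl(\frac{z+b}{T^r}\Bigr).
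\]
The factorization $\rho_{T^r}(X)=\prod_{\lambda\in\rho[T^r]}(X+\lambda)$ gives $\prod_b t((z+b)/T^r)=t(z)$. Hence $\widetilde h/x^n$ tends to $a^{q^r}$ as $|z|_i\to\infty$. It is therefore a holomorphic function on the closed disk $|t|\le|\widetilde\pi|^{-1}$, with value $a^{q^r}$ at the origin. On the boundary, $|x|=q^{-q}$ and $|(z+b)/T^r|_i=q^{-r}$. The maximum principle yields
\[
|a|^{q^r}\le q^{qn}\Bigl(\sup_{|z|_i=q^{-r}}|h(z)|\Bigr)^{q^r}.\qedhere
\]
\end{proof}

\subsection{The degree bound}

\begin{theorem}\label{thm:bound}
There is a constant $C$, depending only on $q$ and $Q$, such that every $\fq$-special covering $W$ of $X_0(\fm\fq)_K$ has degree at most $C(1+\deg\fm)$.
\end{theorem}
\begin{proof}
Let $e$ be the degree of $W$, and put
\[
N:=[K(W):K(j)]=e(Q+1)N(\fm),\qquad r:=\lceil\log_qN\rceil.
\]
Choose a basis $u_1,\dots,u_N$ of $K(W)$ over $K(j)$ consisting of elements integral over $R[j]$. Since $R[[x]][1/x]$ is normal and contains $j$, it contains every $u_i$. From the monic equations of the $u_i$, we obtain an integer $b\ge0$ and a constant $C_0\ge1$ such that $j^{-b}u_i$ is integral over $R[1/j]$ and
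\[
|u_i(z)|\le C_0\max\{1,|j(z)|\}^b\qquad(z\in\Omega(\CC)).
\]

Let $w\ge1$ be an integer, and put $w':=w+b$. Below, $W$ is fixed and $w$ tends to infinity. Let $f_1,\dots,f_{Nw}$ be the functions $u_ij^k$ with $1\le i\le N$ and $0\le k<w$, and let $M$ be their $K$-span. Since $\dim_KM=Nw$, the nonzero elements of $M$ have exactly $Nw$ distinct orders $n_1<\dots<n_{Nw}$ at $c$. For nonzero $f\in M$, the polar divisor of $j^{-w'}f$ on $W$ has degree at most $Nw'$. Hence
\begin{equation}\label{eq:orders}
n_k+w'\le Nw'\qquad(1\le k\le Nw).
\end{equation}
Write $a_n(f)$ for the coefficient of $x^n$ in $f$, and put
\[
D:=\det\bigl(a_{n_k}(f_l)\bigr)_{1\le k,l\le Nw}\in R\setminus\{0\}.
\]

We first bound $\deg D$ from above. Let $\cO_\infty:=\{a\in K\mid |a|\le1\}$. The $\cO_\infty$-span of the $f_l$ has a basis $h_1,\dots,h_{Nw}$ in which $h_k$ has order $n_k$. In this basis the matrix of coefficients is triangular, so $|D|=\prod_k|a_{n_k}(h_k)|$. The function $h_k\Delta^{w'}$ is holomorphic on $\Omega$, has leading term $\pm a_{n_k}(h_k)x^{n_k+w'}$, and satisfies
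\[
|h_k\Delta^{w'}|\le C_0\max\{|g|^{q+1},|\Delta|\}^{w'}.
\]
By Lemma~\ref{lem:leading}, \eqref{eq:orders} and the inequality $N\le q^r$,
\[
\log_q|a_{n_k}(h_k)|\le\log_qC_0+w'\bigl((q^2-1)r+q\bigr).
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:upper}
\deg D\le Nw^2\bigl((q^2-1)r+q\bigr)+O(w).
\end{equation}

Next we bound $v(D)$ from below. Let $\Lambda$ be the $\cO$-span of the $f_l$, and put $\Lambda':=\{f\in M\mid v(f)\ge0\}$. The coefficients $a_{n_k}$ embed $\Lambda'$ in $\cO^{Nw}$, so $\Lambda'$ is a lattice containing $\Lambda$. Choose a basis $h'_1,\dots,h'_{Nw}$ of $\Lambda'$ and integers $0\le s_1\le\dots\le s_{Nw}$ such that the $\varpi^{s_k}h'_k$ form a basis of $\Lambda$. Then $v(D)\ge\sum_ks_k$.

The reductions of $h'_1,\dots,h'_k$ are linearly independent over $\FF$. By Lemma~\ref{lem:poles}, their polar divisors are bounded by $j^*E_{w',s_k}$. The function field of $Z'$ lies in $\FF((x))$, so its field of constants is $\FF$. It has degree $N(\fm)$ over $\FF(j)$ by Lemma~\ref{lem:component}(1). Hence
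\[
k\le1+N(\fm)\bigl(w'+(Q^2+1)s_k\bigr).
\]
Summing over $k$ gives
\begin{equation}\label{eq:lower}
v(D)\ge\frac{Nw^2}{Q^2+1}\Bigl(\frac{N}{2N(\fm)}-1\Bigr)-O(w).
\end{equation}

Since $D$ is a nonzero polynomial, $v(D)\le\deg D$. Comparing \eqref{eq:upper} with \eqref{eq:lower} and letting $w\to\infty$, we find
\[
\frac{e(Q+1)}2-1\le(Q^2+1)\bigl((q^2-1)r+q\bigr).
\]
Finally, $r\le1+\log_qe+\log_q(Q+1)+2\deg\fm$. Thus $e\le C_1(1+\log_qe+\deg\fm)$ with $C_1$ depending only on $q$ and $Q$, and the theorem follows.
\end{proof}

\section{Classification of admissible coverings}

\begin{proposition}\label{prop:special}
In the setting of Section~\ref{sec:bound}, every $\fq$-special covering is of Shimura type.
\end{proposition}
\begin{proof}
Assume that $W$ is a $\fq$-special covering of $X_0(\fm\fq)_K$, of degree $e$, which is not of Shimura type. Let $\fr\nmid\fm\fq$ be a prime. By Lemma~\ref{lem:component}(3), the section of $\cW$ over $Z_\fm$ induces a section over $Z_{\fm\fr}$ of the covering
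\[
\alpha_\fr^*\cW\times_{\cX_0(\fm\fr\fq)_\cO}\beta_\fr^*\cW.
\]
Let $W'$ be the generic fiber of the connected component containing this section. It is a $\fq$-special covering of $X_0(\fm\fr\fq)_K$.

By Lemma~\ref{lem:monodromy}(3), the coverings $\alpha_\fr^*W$ and $\beta_\fr^*W$ are connected of degree $e$. Thus $W'$ surjects onto both, and its degree is a multiple of $e$. If its degree were $e$, we would have $\alpha_\fr^*W\cong W'\cong\beta_\fr^*W$, contrary to Lemma~\ref{lem:serre}. So its degree is at least $2e$. Moreover, $\Sigma(W')$ surjects equivariantly onto $\Sigma(\alpha_\fr^*W)=\Sigma(W)$. By Lemma~\ref{lem:level}, the covering $W'$ is not of Shimura type either.

Repeat this construction with primes $\fr_1,\fr_2,\dots$, where $\deg\fr_i=\deg(\fm\fq)+i$. After $n$ steps, we have a $\fq$-special covering of degree at least $2^n$ at level $\fm\fr_1\cdots\fr_n\fq$. The degree of this level is $O(n^2)$, which contradicts Theorem~\ref{thm:bound} for large $n$.
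\end{proof}

\begin{theorem}\label{thm:admissible}
For every finite extension $\FF/\FF_q$ and every $\fn$, each admissible covering $Y$ of $X_0(\fn)_K$ is of Shimura type.
\end{theorem}
\begin{proof}
For some nonzero multiple $\fa\in A$ of $\fn$, the covering $Y$ extends to a covering $\mathcal Y$ of $\cX_0(\fn)_{R[1/\fa]}$. Choose a prime $\fq\nmid\fa$ whose degree is divisible by $[\FF:\FF_q]$. We may replace $\FF$ by $\FF_{|\fq|}$ and use the notation of Section~\ref{sec:bound}. Consider the covering
\[
\mathcal I:=\operatorname{Isom}(\alpha_\fq^*\mathcal Y,\beta_\fq^*\mathcal Y)\longrightarrow\cX_0(\fn\fq)_\cO.
\]
Its generic fiber is admissible. By Lemma~\ref{lem:component}(2), the restriction of $\beta_\fq^*\mathcal Y$ to $Z_\fn$ is the Frobenius pullback of the restriction of $\alpha_\fq^*\mathcal Y$. The relative Frobenius of an \'etale morphism is an isomorphism, so $\mathcal I$ has a section over $Z_\fn$. Let $\cW$ be the connected component containing it. Its generic fiber $W$ is $\fq$-special, and hence of Shimura type by Proposition~\ref{prop:special}.

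The cusp $c_0$ extends to an $\cO$-point of $\cX_0(\fn\fq)$, over which $\cW$ is \'etale. Thus the inertia group at $\varpi$ acts trivially on the fiber of $W$ over $c_0$. By Lemma~\ref{lem:zero}, the factor $(A/\fq)^\times$ of $(A/\fn\fq)^\times$ acts trivially on $\Sigma(W)$. In other words, $\Gamma_1(\fn)\cap\Gamma_0(\fq)$ acts trivially on $\Sigma(W)$. An element of $\Sigma(W)$ is a bijection $\Sigma(\alpha_\fq^*Y)\to\Sigma(\beta_\fq^*Y)$, and we have shown that it is equivariant for this group. Lemma~\ref{lem:serre} completes the proof.
\end{proof}

\section{Torsion points of \texorpdfstring{$J_0(\fn)$}{J0(n)}}

\begin{theorem}\label{thm:kernel}
The kernel of $\spe\colon J_0(\fn)(\Fb(T))_{\mathrm{tors}}\to\Phi_\infty$ is $\cS(\fn)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:shimura}(2), the kernel contains $\cS(\fn)$. Conversely, let $P$ be a point of order $m$ in the kernel. Then $p\nmid m$ by Lemma~\ref{lem:shimura}(1). Choose $\FF$ containing the $m$-th roots of unity, with $P\in J_0(\fn)(K)$. Since $X_0(\fn)$ has a rational point, $P$ is the class of a $K$-rational divisor $D$. Choose $u\in K(X_0(\fn))$ with $\operatorname{div}u=mD$, scaled so that its $x$-expansion has leading coefficient $1$. Adjoining $u^{1/m}$ gives a geometrically connected covering $Y$ of $X_0(\fn)_K$. We show that $Y$ is admissible.

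The ring $R[[x]]$ is factorial. Let $\pi$ be a prime element that is not associate to a prime of $R$. The $\pi$-adic valuation is trivial on $K$, so its restriction to $K(X_0(\fn))$ is an integer multiple of the order at a closed point. Its value on $u$ is therefore divisible by $m$. It follows that
\[
u=a\,\varepsilon\,h^m,\qquad a\in K^\times,\quad\varepsilon\in1+xR[[x]],\quad h\in\sL^\times.
\]
Comparing leading coefficients shows that $a$ is an $m$-th power in $K$. Since $p\nmid m$, the series $\varepsilon$ is an $m$-th power in $R[[x]]$. Hence $Y$ splits over $\sL$.

Let $\cX'$ be a regular proper flat model of $X_0(\fn)$ over $\FF[[1/T]]$. It has a section, so Raynaud's theorem identifies $\operatorname{Pic}^0_{\cX'}$ with the identity component of the N\'eron model \cite[\S9.5, Theorem~4]{BLR90}. Since $\spe(P)=0$, the point $P$ extends to a line bundle on $\cX'$ whose $m$-th power is trivial. The associated $\mu_m$-torsor is a covering of $\cX'$, and its generic fiber becomes isomorphic to $Y$ over $\CC$. By Lemma~\ref{lem:omega}, the covering $Y$ splits over $\Omega$.

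By Theorem~\ref{thm:admissible} and Lemma~\ref{lem:zero}, the map $X_1(\fn)\to X_0(\fn)$ factors through $Y$ over $\CC$. The divisor $D$ becomes principal on $Y$, hence on $X_1(\fn)_{\CC}$. Thus $P\in\cS(\fn)$.
\end{proof}

\begin{theorem}\label{thm:mu}
One has $(q-1)\cM(\fn)\subset\cS(\fn)\subset\cM(\fn)$. If $\ell\nmid q-1$ is a prime, then $\cM(\fn)[\ell^\infty]=\cS(\fn)[\ell^\infty]$ and
\[
J_0(\fn)(\Fb(T))[\ell^\infty]=J_0(\fn)(F)[\ell^\infty]\oplus\cS(\fn)[\ell^\infty].
\]
\end{theorem}
\begin{proof}
Let $P\in J_0(\fn)(\Fb(T))_{\mathrm{tors}}$. By Lemma~\ref{lem:shimura}(1), one has $\spe(\sigma P-P)=0$, so $\sigma P-P\in\cS(\fn)$ by Theorem~\ref{thm:kernel}. For $P\in\cM(\fn)$, this says that $(q-1)P\in\cS(\fn)$. Together with Lemma~\ref{lem:shimura}(2), it gives the two inclusions and the equality of $\ell$-primary parts.

It also shows that $(\sigma-q)(\sigma-1)$ annihilates $J_0(\fn)(\Fb(T))_{\mathrm{tors}}$. The two factors differ by $q-1$, a unit in $\mathbf Z_\ell$. The $\ell$-primary part is therefore the direct sum of the kernels of $\sigma-1$ and $\sigma-q$.
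\end{proof}

\section{The fundamental group of the Drinfeld modular surface}

\begin{theorem}\label{thm:pi1}
Every smooth projective surface over $\Fb$ whose function field is that of $X_0(\fn)_{\Fb(T)}$ is simply connected.
\end{theorem}
\begin{proof}
Choose a smooth projective surface $S$ over $\FF_q$ with a morphism $S\to\PP^1_{\FF_q}$ whose generic fiber is $X_0(\fn)$. The fundamental group is a birational invariant of smooth projective varieties \cite[Expos\'e~X, \S3]{SGA1}, so it suffices to treat $S_{\Fb}$. A connected covering of $S_{\Fb}$ descends to a covering $S'\to S_\FF$ for some finite $\FF$. The cusps $c_\infty$ and $c_0$ extend to sections $\PP^1\to S$. Since $\PP^1_{\Fb}$ is simply connected, we may enlarge $\FF$ so that $S'$ splits over both sections. Let $Y\to X_0(\fn)_K$ be the generic fiber of $S'$.

By Lemma~\ref{lem:omega}, the covering $Y$ splits over $\Omega$. As $S_\FF$ is proper, $\eta$ extends to a morphism to $S_\FF$ from an open subset of $\Spec R[[x]]$ containing all points of codimension one. By Zariski--Nagata purity, the pullback of $S'$ extends to a covering of the regular scheme $\Spec R[[x]]$. Its restriction to $x=0$ is split, because its generic fiber is the fiber of $Y$ over $c_\infty$. By Hensel's lemma, the covering of $\Spec R[[x]]$ is split. Thus $Y$ is admissible.

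By Theorem~\ref{thm:admissible}, the covering $Y$ is of Shimura type. Its fiber over $c_0$ is split and $\kappa$ is surjective, so the subgroup $H$ of Lemma~\ref{lem:zero} is all of $(A/\fn)^\times$. Hence $Y$, and therefore $S'$, has degree one.
\end{proof}

\end{document}
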